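\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Top}{\mathtt{top}}
\newcommand{\rk}{\mathtt{rk}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Greedy}{\textup{\textsc{Greedy}}}
\newcommand{\Problem}{$(k,\ell,\ell')$-\textup{\textsc{Trading Prophet Problem}}}

\title{Trading Prophets: How to Trade Multiple Stocks in Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \Problem{}, an online algorithm watches the prices of $k$ stocks and may own $\ell$ of them at a time. It is compared with a prophet who knows all prices in advance and may own $\ell'\le\ell$ stocks. \citet{RCV25} proved that if prices are i.i.d.\ over time and independent across stocks, then the optimal competitive ratio is $\min\{\frac12,\frac{\ell}{k}\}$. Their guarantee comes from integral expressions for the two profits and a polynomial inequality in $k$ variables.

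We give a short, self-contained proof that needs neither. It rests on one observation: a single slot of the portfolio, shared between two independent stocks, earns at least half of what a prophet earns from both. The guarantee follows by giving each of the $\ell$ slots its own pair of stocks. By choosing the pairs adaptively, we also extend the theorem to every matroid of density $d$, where the optimal ratio for independent stocks is $\min\{\frac12,\frac1d\}$.
\end{abstract}

\section{Introduction}

Mira follows $k$ stocks, but her portfolio has room for only $\ell$ of them. Every morning she reads the new prices and decides what to sell and what to buy. She knows the distribution from which prices are drawn, but not the draws still to come. How does her expected profit compare with that of a \emph{prophet} who sees them all?

For a single stock with i.i.d.\ prices, \citet{CCD+23} showed that Mira can secure half of the prophet's profit, and no more. They also found that the ratio is of order $1/k$ when $\ell=1$. \citet{RCV25} settled the question for all $k$ and $\ell$, even when the prophet is given a smaller capacity $\ell'$. Their main theorem is the following (it is their Theorem~1.1, in the stronger form given by their Theorems~1.2 and~1.3).

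\begin{theorem}[\citealp{RCV25}]\label{thm:main}
Let $1\le\ell'\le\ell\le k$. When the prices of different stocks are independent, the optimal competitive ratio of the \Problem{} is $\min\{\frac12,\frac{\ell}{k}\}$.
\end{theorem}

The difficult half of Theorem~\ref{thm:main} is the algorithmic guarantee, and the original proof of it has three stages \citep[Lemmas~4.3--4.5]{RCV25}. First, the prophet's profit is bounded by an integral over price levels, and a sum-of-squares estimate makes the integrand multilinear. Second, the algorithm's profit is written as the integral of a sum over all $2^k$ sets of stocks. Third, the two integrands are compared by reducing a multilinear inequality to the corners of the cube $[0,1]^k$, where it is checked by cases.

We know of no other proof. Later work has treated initial capital and transaction costs for one stock \citep{ABLV26}, and general constraints with correlated stocks \citep{S26}. For correlated stocks, \citet{RCV25} obtained the tight ratio $\frac1{1+d}$ over a matroid of density $d$, and \citet[Theorem~2.1]{S26} generalizes this result with a proof of a few lines. That argument makes no use of independence between stocks, and it gives only $\frac{\ell}{k+\ell}$ when $\ell'=\ell$. We do not revisit the correlated or random-order results here.

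\subsection*{Our Contributions.}

\paragraph{A proof by pairing.}
We replace the three stages above by a short coupling argument for two stocks and an averaging step. The algorithm is the deterministic one of \citet{RCV25}, which we call \Greedy{}. It always holds a set of stocks with the largest expected gain over the next time step. The proof uses only pairwise independence.

\begin{theorem}\label{thm:alg}
If the prices of different stocks are pairwise independent, then \Greedy{} is $\min\{\frac12,\frac{\ell}{k}\}$-competitive for the \Problem{}.
\end{theorem}

To complete the proof of Theorem~\ref{thm:main}, we include the matching hardness result. Its instances come from \citet{CCD+23} and \citet{RCV25}, and we only shorten the calculations.

\begin{theorem}\label{thm:hard}
No online algorithm for the \Problem{} has competitive ratio above $\min\{\frac12,\frac{\ell}{k}\}$, even if the prices of different stocks are mutually independent.
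\end{theorem}

\paragraph{Generalization to matroids.}
The pairing argument also applies when the portfolio must be a feasible set of a matroid. It determines how much the ratio $\frac1{1+d}$ improves when stocks are independent. To our knowledge, the following result is new. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:matroid}
Let $\M$ be a loopless matroid of density $d$. When the prices of different stocks are mutually independent, the optimal competitive ratio for trading over $\M$ is $\min\{\frac12,\frac1d\}$.
\end{theorem}

\paragraph{Insights and techniques.}
\begin{itemize}
\item The prophet wants a stock when its price quantile today is lower than its quantile tomorrow. A trader who replaces tomorrow's quantile by an independent uniform number earns exactly half as much. In essence, this is the idea of \citet{CCD+23} of using a random sample as a threshold; see also the symmetry argument of \citet[Lemma~4.1]{S26}.
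\item Two independent stocks can supply this uniform number \emph{to each other}. Exactly one of them wins the comparison, so they need only one slot between them. The resulting inequality (Lemma~\ref{lem:pair}) is classical in other forms. It is equivalent to the non-negativity of the energy distance on the line \citep{SR13}, and related comparisons of expected maxima appear in \citet{TB09}. We prove it from scratch. Our contribution is to see that this two-stock inequality yields the guarantee for all $k$ and $\ell$.
\item With $\ell$ slots, the trader can therefore serve $2\ell$ stocks, each at half of the prophet's rate. This accounts for the form of the ratio, which equals $\frac12\cdot\min\{1,\frac{2\ell}{k}\}$.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} defines the problem and reduces it to one time step. Sections~\ref{sec:hard} and~\ref{sec:alg} prove Theorems~\ref{thm:hard} and~\ref{thm:alg}, and hence Theorem~\ref{thm:main}. Section~\ref{sec:matroid} treats matroids.

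\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$. For $w\in\mathbb{R}^k$ and $S\subseteq[k]$, let $w(S)=\sum_{s\in S}w_s$, and let $\Top_\ell(w)=\max_{|S|\le\ell}w(S)$.

\subsection{Quantiles}

The \textbf{quantile function} of a real random variable $Z$ is $q(u)=\inf\{z:\Pr[Z\le z]\ge u\}$, for $0<u<1$. It is non-decreasing, and $q(u)\le z$ if and only if $u\le\Pr[Z\le z]$. Hence, if $U$ is uniform on $(0,1)$, then $q(U)$ has the same distribution as $Z$. This holds whether or not $Z$ has atoms.

\subsection{Trading Prophets}

\paragraph{The problem.}
An instance of the \Problem{} consists of a horizon $n\ge2$ and a known distribution on $\mathbb{R}^k$ with finite mean $\mu$. Price vectors $X^1,\dots,X^n$ are drawn independently from it. A trader starts and ends with no stocks. At each time $t<n$, she buys and sells at the prices $X^t$, and keeps the resulting set $S_t\subseteq[k]$ until time $t+1$. The gain from each purchase and subsequent sale telescopes, so her profit is
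\begin{equation}\label{eq:profit}
\sum_{t=1}^{n-1}(X^{t+1}-X^t)(S_t).
\end{equation}
An \textbf{online algorithm} chooses $S_t$ from $X^1,\dots,X^t$ and its own randomness, subject to $|S_t|\le\ell$. The \textbf{prophet} sees all prices and maximizes \eqref{eq:profit} subject to $|S_t|\le\ell'$. The \textbf{competitive ratio} of an algorithm is the infimum of its expected profit divided by the prophet's, over instances where the latter is positive. The algorithm is \textbf{$\alpha$-competitive} if this ratio is at least $\alpha$. The algorithm \Greedy{} chooses a permitted set $S_t$ that maximizes $(\mu-X^t)(S_t)$.

\paragraph{Notation.}
Let $X$ and $X'$ be two independent price vectors. Their \emph{discounts} $Y=\mu-X$ and $Y'=\mu-X'$ have mean zero. Define
\[
\ALG=\E[\Top_\ell(Y)],\qquad
\OPT=\E[\Top_{\ell'}(X'-X)],\qquad
g_s=\E[(X'_s-X_s)^+].
\]
Thus $g_s$ is what a prophet would earn per time step from stock $s$ alone. Since $w(S)\le\sum_s w_s^+$ for every $w$ and $S$, we have
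\begin{equation}\label{eq:opt}
\OPT\le\sum_{s=1}^k g_s.
\end{equation}
The following reduction is due to \citet{RCV25}.

\begin{lemma}[Optimal profits]\label{lem:step}
The prophet's expected profit is $(n-1)\OPT$. The largest expected profit of an online algorithm is $(n-1)\ALG$, and \Greedy{} attains it.
\end{lemma}

\begin{proof}
No choice of $S_t$ restricts any other, so the prophet maximizes each term of \eqref{eq:profit} separately. For an online algorithm, $X^{t+1}$ is independent of $(X^t,S_t)$. The $t$-th term therefore has expectation $\E[(\mu-X^t)(S_t)]\le\ALG$, with equality for \Greedy{}.
\end{proof}

It remains to find the infimum of $\ALG/\OPT$.

\section{Hardness Results}\label{sec:hard}

\begin{theorem}[Restated Theorem~\ref{thm:hard}]
No online algorithm for the \Problem{} has competitive ratio above $\min\{\frac12,\frac{\ell}{k}\}$, even if the prices of different stocks are mutually independent.
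\end{theorem}

\begin{proof}
Let $0<\varepsilon<\frac12$. In the first instance, each price is independently $1$ with probability $\varepsilon$, and $0$ otherwise. Every discount is at most $\varepsilon$. The prophet gains $1$ whenever $X=0$ and exactly one coordinate of $X'$ is $1$, and she never loses. Hence
\[
\ALG\le\ell\varepsilon,\qquad \OPT\ge k\varepsilon(1-\varepsilon)^{2k-1}.
\]
In the second instance, the price of stock $1$ is $-1$, $0$ or $1$ with probabilities $\varepsilon$, $1-2\varepsilon$ and $\varepsilon$, and all other prices are $0$. Here $\mu=0$, and the prophet gains $1$ on each of the moves $-1\to0$ and $0\to1$. Hence
\[
\ALG=\varepsilon,\qquad \OPT\ge2\varepsilon(1-2\varepsilon).
\]
As $\varepsilon\to0$, the resulting upper bounds on $\ALG/\OPT$ tend to $\frac{\ell}{k}$ and $\frac12$. Lemma~\ref{lem:step} completes the proof.
\end{proof}

Adding a constant to all prices changes no profit, so both instances can be given positive prices.

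\section{Algorithmic Results}\label{sec:alg}

\subsection{Two stocks, one slot.}

\begin{lemma}\label{lem:pair}
If $X_i$ and $X_j$ are independent, then $\E[\max\{Y_i,Y_j\}]\ge\frac12(g_i+g_j)$.
\end{lemma}

\begin{proof}
Let $q_i$ and $q_j$ be the quantile functions of $Y_i$ and $Y_j$, and let $U,V$ be independent and uniform on $(0,1)$. Since $(X'_i-X_i)^+=\max\{Y_i,Y'_i\}-Y'_i$ and $\E[Y'_i]=0$, we have
\[
g_i=\E\big[\max\{q_i(U),q_i(V)\}\big]=2\,\E\big[q_i(U)\,\ind[U>V]\big],
\]
where the second equality holds because $q_i$ is non-decreasing and $U,V$ are interchangeable. In the same way, $g_j=2\,\E\big[q_j(V)\,\ind[V>U]\big]$. Almost surely, exactly one of the two indicators equals $1$. Therefore
\[
\frac{g_i+g_j}{2}
=\E\big[q_i(U)\,\ind[U>V]+q_j(V)\,\ind[V>U]\big]
\le\E\big[\max\{q_i(U),q_j(V)\}\big].
\]
By independence, $(Y_i,Y_j)$ has the same distribution as $(q_i(U),q_j(V))$, and the lemma follows.
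\end{proof}

\subsection{Many stocks, many slots.}

\begin{theorem}[Restated Theorem~\ref{thm:alg}]
If the prices of different stocks are pairwise independent, then \Greedy{} is $\min\{\frac12,\frac{\ell}{k}\}$-competitive for the \Problem{}.
\end{theorem}

\begin{proof}
If $k<2\ell$, add stocks of constant price $0$ until $k=2\ell$. This changes none of $\ALG$, $\OPT$ and $\min\{\frac12,\frac{\ell}{k}\}$, so we may assume $k\ge2\ell$. Number the stocks so that $g_1\ge\dots\ge g_k$. Then
\[
\ALG\;\ge\;\sum_{p=1}^{\ell}\E\big[\max\{Y_{2p-1},Y_{2p}\}\big]
\;\ge\;\frac12\sum_{s=1}^{2\ell}g_s
\;\ge\;\frac{\ell}{k}\sum_{s=1}^{k}g_s
\;\ge\;\frac{\ell}{k}\,\OPT.
\]
The first inequality holds because taking one stock from each of $\ell$ disjoint pairs gives a set of size $\ell$. The second is Lemma~\ref{lem:pair}. The third says that the $2\ell$ largest of the $g_s$ have at least the overall average. The fourth is \eqref{eq:opt}. The theorem now follows from Lemma~\ref{lem:step}.
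\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Matroid Trading Prophet Problem with Independent Stocks}\label{sec:matroid}

Let $\M$ be a loopless matroid on $[k]$ with rank function $\rk$. We call its independent sets \emph{feasible}, and its maximal feasible sets \emph{bases}. Its \textbf{density} is $d=\max_{\emptyset\ne S\subseteq[k]}|S|/\rk(S)$. Both the algorithm and the prophet must now hold feasible sets. In the definitions of $\ALG$ and $\OPT$, we accordingly replace $\Top_\ell$ and $\Top_{\ell'}$ by $\Top_\M(w)=\max\{w(S):S\text{ feasible}\}$. Inequality~\eqref{eq:opt} and Lemma~\ref{lem:step} hold with the same proofs.

We use three textbook facts \citep[Chapters~39, 40 and~42]{Sch03}.

\begin{fact}[Greedy formula]\label{fact:greedy}
For every matroid $\M$ and every $w\ge0$, we have $\Top_\M(w)=\int_0^\infty\rk(\{s:w_s>x\})\,dx$.
\end{fact}

\begin{fact}[Matroid union]\label{fact:union}
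The unions of two feasible sets of $\M$ are the feasible sets of a matroid $\M_2$, in which a set $S$ has rank $\min_{T\subseteq S}\big(|S\setminus T|+2\,\rk(T)\big)$.
\end{fact}

\begin{fact}[Symmetric exchange; \citealp{B69}]\label{fact:exchange}
If $B$ and $C$ are bases of a matroid and $i\in B\setminus C$, then there is $j\in C\setminus B$ such that $B-i+j$ and $C-j+i$ are both bases.
\end{fact}

We first select the stocks that take the place of the $2\ell$ most profitable ones.

\begin{lemma}\label{lem:select}
There are disjoint feasible sets $I,J$ with $g(I\cup J)\ge\min\{1,\frac2d\}\cdot g([k])$.
\end{lemma}

\begin{proof}
Let $\beta=\min\{1,\frac2d\}$. Since $\rk(T)\ge|T|/d$ for all $T$, Fact~\ref{fact:union} shows that every set $S$ has rank at least $\beta|S|$ in $\M_2$. Applying Fact~\ref{fact:greedy} to $\M_2$ gives
\[
\Top_{\M_2}(g)\ge\beta\int_0^\infty|\{s:g_s>x\}|\,dx=\beta\,g([k]).
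\]
Write a maximizing set as $I\cup J$ with $I,J$ feasible in $\M$, and replace $J$ by $J\setminus I$.
\end{proof}

Next we pair these stocks so that the winners form a feasible set. We use the basis-merging procedure from the swap rounding of \citet{CVZ10}, with comparisons of discounts in place of its coin tosses.

\begin{lemma}\label{lem:merge}
If $X_1,\dots,X_k$ are mutually independent and $I,J$ are disjoint feasible sets, then $\E[\Top_\M(Y)]\ge\frac12\,g(I\cup J)$.
\end{lemma}

\begin{proof}
Assume $r=|I|\ge|J|$, and add $r-|J|$ new stocks of constant price $0$ to $J$. Consider the sets of at most $r$ stocks whose original members form a feasible set of $\M$. These sets define a matroid, namely a truncation of the direct sum of $\M$ and a free matroid. In it, $I$ and $J$ are disjoint bases, and every basis $B$ satisfies $Y(B)\le\Top_\M(Y)$.

Start with $B=I$ and $C=J$. While $B\ne C$, choose $i\in B\setminus C$ and $j\in C\setminus B$ as in Fact~\ref{fact:exchange}, by a fixed rule that depends only on $(B,C)$. Then reveal $Y_i$ and $Y_j$. If $Y_i\ge Y_j$, declare $i$ the winner and replace $C$ by $C-j+i$. Otherwise, declare $j$ the winner and replace $B$ by $B-i+j$.

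In each round, $B$ and $C$ remain bases, the winner enters $B\cap C$ permanently, and the loser leaves $B\cup C$ permanently. Hence each stock of $I\cup J$ takes part in exactly one round, and the winners form the final basis. Their total discount is thus at most $\Top_\M(Y)$.

Now condition on the discounts revealed before a given round. They determine the pair $(i,j)$ of that round, and by mutual independence $(Y_i,Y_j)$ still has its original distribution. By Lemma~\ref{lem:pair}, the winner's conditional expected discount is at least $\frac12(g_i+g_j)$. Since the pairs always partition $I\cup J$, taking expectations and summing over the rounds proves the lemma.
\end{proof}

\begin{theorem}[Restated Theorem~\ref{thm:matroid}]
Let $\M$ be a loopless matroid of density $d$. When the prices of different stocks are mutually independent, the optimal competitive ratio for trading over $\M$ is $\min\{\frac12,\frac1d\}$.
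\end{theorem}

\begin{proof}
Lemmas~\ref{lem:select} and~\ref{lem:merge}, together with \eqref{eq:opt}, give $\ALG\ge\min\{\frac12,\frac1d\}\cdot\OPT$.

For hardness, recall that all singletons are feasible. The second instance of Section~\ref{sec:hard} therefore still gives the bound $\frac12$. Next, take a set $D$ with $|D|=d\cdot\rk(D)>0$, use the first instance on $D$, and fix all other prices at $0$. Then $\ALG\le\rk(D)\,\varepsilon$ and $\OPT\ge|D|\,\varepsilon(1-\varepsilon)^{2|D|-1}$, which gives the bound $\frac1d$ as $\varepsilon\to0$. Lemma~\ref{lem:step} completes the proof.
\end{proof}

\section{Concluding Remarks}

We derived the optimal guarantee for $k$ independent stocks and $\ell$ slots from the case of two stocks and one slot. The pairs and the quantiles appear only in the analysis, and \Greedy{} itself needs nothing about the distribution except its mean.

For matroids, the exchange property is what allows the winners of all pairs to be held together. \citet{S26} determines the optimal ratio for every downward-closed constraint when stocks may be correlated. It would be interesting to find the corresponding ratio for independent stocks.

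\end{document}
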